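\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\operatorname{div}}
\newcommand{\ppp}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\R}{\mathbb R}

\title[Backward uniqueness for compressible fluids]
{Carleman estimate and backward uniqueness for the compressible
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Carleman estimate for degenerate parabolic systems which is strong
enough to absorb a memory term of top order. We apply it to prove backward
uniqueness for the compressible Navier--Stokes equations with no-slip walls,
in any dimension. The velocity is Lipschitz in space, while the density is
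only bounded and may vanish. For heat-conducting fluids with open boundaries,
the final state and the density at the outflow determine the past with
H\"older stability. Without the outflow density, backward uniqueness is false:
we construct two distinct smooth unforced barotropic flows in a ball which
have the same boundary data and coincide after a finite time. Finally we prove
backward uniqueness for incompressible fluids with bounded density, including
density patches.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T>0$, let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain, and
let $\nu$ be its outward unit normal. We write
$$
Q=(0,T)\times\Omega,\qquad \Sigma=(0,T)\times\ppp\Omega .
$$
Spaces of scalar and of vector-valued functions are denoted alike. The density
$\rho$ and the velocity $u$ of a compressible viscous fluid satisfy
\begin{align}
&\ppp_t\rho+\dd(\rho u)=0\quad\mbox{in }Q,\label{mass}\\
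&\ppp_t(\rho u)+\dd(\rho u\otimes u)=\dd S(\nabla u)-\nabla p+\rho f
\quad\mbox{in }Q.\label{mom}
\end{align}
Here $p$ is the pressure, $f$ is a given force, and
$S(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda(\dd u)I$. We always assume
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+\lambda>0,\qquad 2\mu+n\lambda\ge0 .
\end{equation}
This paper concerns the following question.

\smallskip\noindent
{\bf Backward uniqueness problem.} {\it Two flows have the same force and the
same boundary data, and they coincide at time $T$. Did they coincide before?}
\smallskip

In other words, we ask whether the present state of the fluid determines its
past. A special case is whether a moving fluid can come to rest in finite
time.

For parabolic equations and for the homogeneous incompressible Navier--Stokes
equations the answer is classical. We refer to Lions and Malgrange \cite{LM},
Agmon and Nirenberg \cite{AN}, Bardos and Tartar \cite{BT}, Ghidaglia \cite{G}
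and, for its role in regularity theory, Escauriaza, Seregin and \v Sver\'ak
\cite{ESS}. Linear thermoelastic systems were treated by Lasiecka, Renardy and
Triggiani \cite{LRT} and by Koch and Lasiecka \cite{KL}.

The closest result for compressible fluids is due to Renardy \cite{R}. He
proved backward uniqueness for the one-dimensional equations linearized at a
constant state, by a resolvent method which needs a linear autonomous problem.
Kotschwar \cite{K} treated parabolic inequalities coupled to ordinary
differential inequalities on manifolds without boundary. That approach
differentiates the equations, and so is suited to smooth solutions of
non-degenerate problems. To our knowledge, the question has been open for the
nonlinear initial-boundary value problem for \eqref{mass}--\eqref{mom}. There
are three difficulties.
\begin{itemize}
\item The system is parabolic only in $u$, and it degenerates where $\rho=0$.
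\item A jump of $\rho$ travels with the fluid, so the coefficients of
\eqref{mom} are discontinuous in time. For parabolic equations, backward
uniqueness can fail already with H\"older continuous coefficients (Miller
\cite{M}).
\item Density can leave the domain through an outflow boundary.
\end{itemize}
We overcome the first two, and we show that the third is a true obstruction.

Our starting point is the idea used by Imanuvilov and Yamamoto \cite{IY} for
inverse source problems. They regard the Kelvin--Voigt model as a parabolic
Lam\'e system for the velocity with a Volterra term. They control time
integrals, and likewise the density of a compressible fluid, by a Carleman
weight which is largest at the time when the state is known. We label the
particles by their positions at the {\it final} time. Then
\eqref{mass}--\eqref{mom} becomes a nonlinear Kelvin--Voigt system whose mass
density is independent of time and is the same for both flows. Comparison in
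material coordinates is a known device for forward uniqueness; see Hoff
\cite{H}, Danchin and Mucha \cite{DM}, and Danchin, Fanelli and Paicu
\cite{DFP}. The Volterra term has top order and rough coefficients, so we need
a Carleman estimate with a right-hand side in $H^{-1}$ which also allows
vacuum.

To state it, let $V$ and $H$ be real separable Hilbert spaces with norms
$\|\cdot\|$ and $|\cdot|$. Let $j:V\to H$ be a compact linear operator, {\it
not necessarily injective}, with adjoint $j^*:H\to V'$. A prime on a function
denotes $d/dt$.

\begin{condition}\label{C}
The operators $A(t)\in\mathcal L(V,V')$ and $G(t)\in\mathcal L(H)$ are
symmetric. There are $L\ge1$ and $b\in L^2(0,T)$, $b\ge1$, such that
\begin{gather*}
\|j\|\le L,\qquad L^{-1}\|v\|^2\le\langle A(t)v,v\rangle\le L\|v\|^2,\qquad
L^{-1}\le G(t)\le L,\\
\|A(t_2)-A(t_1)\|\le\int_{t_1}^{t_2}b^2dt,\qquad
\|G(t_2)-G(t_1)\|\le\int_{t_1}^{t_2}b\,dt\qquad(t_1<t_2).
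\end{gather*}
\end{condition}

Put $M=j^*Gj$. For $F\in L^2(0,T;V')$ and $g\in L^2(0,T;H)$ we consider
\begin{equation}\label{abs}
(Mw)'+Aw=F+j^*g,\qquad w\in L^2(0,T;V),\quad jw\in L^\infty(0,T;H).
\end{equation}
Then $jw\in C([0,T];H)$ by Lemma \ref{energy}.

\begin{theorem}\label{T1}
Assume Condition \ref{C} and $\int_0^Tb^2dt\le1$. There exist $K,C>0$,
depending only on $L$, with the following property. Define $\va$ by
$$
\va(0)=0,\qquad \va'(t)=\exp\Big(\frac tT+K\int_0^tb^2\Big).
$$
Then every solution of \eqref{abs} satisfies, for all $s\ge1/T$,
\begin{multline}\label{carl}
\int_0^T\big(\|w\|^2+s(1+Tb^2)|jw|^2\big)e^{2s\va}dt\\
\le CT\Big(\int_0^T\big(s\|F\|_{V'}^2+|g|^2\big)e^{2s\va}dt
+s|jw(0)|^2+s|jw(T)|^2e^{2s\va(T)}\Big).
\end{multline}
\end{theorem}

Theorem \ref{T1} is proved in Section \ref{S2}.

\medskip
Our first application is to barotropic fluids with no-slip walls. Let $p$,
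$\mu$, $\lambda$ be locally Lipschitz functions of $\rho\in[0,\infty)$
satisfying \eqref{visc}. We consider distributional solutions with
\begin{equation}\label{class}
0\le\rho\in L^\infty(Q),\quad \sqrt\rho\,u\in L^\infty(0,T;L^2(\Omega)),\quad
u\in L^2(0,T;H^1_0(\Omega)).
\end{equation}
By the equations, $\rho$ and $\rho u$ are weakly continuous on $[0,T]$.

\begin{theorem}\label{T2}
Let $f\in L^2(0,T;W^{1,\infty}(\Omega))$. Let $(\rho_i,u_i)$, $i=1,2$, satisfy
\eqref{mass}, \eqref{mom}, \eqref{class} and
$$
u_1\in L^1(0,T;W^{1,\infty}(\Omega)),\qquad
u_2\in L^2(0,T;W^{1,\infty}(\Omega)).
$$
If $\rho_1=\rho_2$ and $\rho_1u_1=\rho_2u_2$ at $t=T$, then
$(\rho_1,u_1)=(\rho_2,u_2)$ in $Q$.
\end{theorem}

No continuity or positivity of the density is needed, and $p$ need not be
monotone. The class contains, for instance, the strong solutions with vacuum
of Cho, Choe and Kim \cite{CCK}. For $f=0$ and $u_2=0$, the theorem says that a
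nontrivial flow with $u\in L^1(0,T;W^{1,\infty})$ cannot be at an equilibrium
at time $T$. The proof is in Section \ref{S3}.

\medskip
Next we allow open boundaries and a temperature $\theta$, governed by
\begin{equation}\label{temp}
\rho c\,(\ppp_t\theta+u\cdot\nabla\theta)=\dd(\kappa\nabla\theta)
+S(\nabla u):\nabla u-\theta\,\ppp_\theta p\,\dd u\quad\mbox{in }Q.
\end{equation}
Here $p\in C^2$ and $\mu,\lambda,c,\kappa\in C^1$ are functions of
$(\rho,\theta)\in(0,\infty)^2$, with $c,\kappa>0$ and \eqref{visc}.

\begin{theorem}\label{T3}
Let $f\in L^\infty(Q)$. Let $U_i=(\rho_i,u_i,\theta_i)$, $i=1,2$, solve
\eqref{mass}, \eqref{mom}, \eqref{temp}, with
$\|U_i\|_{W^{1,\infty}(Q)}\le N$ and $\rho_i,\theta_i\ge1/N$. Assume $u_1=u_2$
and $\theta_1=\theta_2$ on $\Sigma$, and set
\begin{equation}\label{data}
\ep=\|(U_1-U_2)(T)\|_{L^2(\Omega)}
+\Big(\int_\Sigma(u_1\cdot\nu)_+|\rho_1-\rho_2|^2dS\,dt\Big)^{1/2}.
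\end{equation}
For every $t_0\in(0,T)$ there exist $C>0$ and $\gamma\in(0,1)$, which depend on
the solutions only through $N$, such that
$$
\sup_{t_0\le t\le T}\|(U_1-U_2)(t)\|_{L^2(\Omega)}\le C\ep^\gamma .
$$
The same holds for the barotropic system, with $\theta$ omitted.
\end{theorem}

In particular, backward uniqueness holds whenever $u_1\cdot\nu\le0$ on
$\Sigma$. The proof is in Section \ref{S4}.

The density at the outflow is not part of the boundary data of the forward
problem. One may therefore ask whether the last term in \eqref{data} is needed.
It is.

\begin{theorem}\label{T4}
Let $n\ge1$ and $f=0$, and let $\mu,\lambda$ be constants. Let $p=p(\rho)$ be
real analytic near $\rho=1$ with $p'(1)\ne0$. Consider the expanding solution
$$
\bar\rho=t^{-n},\qquad \bar u=x/t .
$$
There exist a ball $\Omega=\{|x|<\ell\}$, a time $t_0\in(0,1)$ and a solution
$(\rho,u)\in C^\infty([t_0,\infty)\times\overline\Omega)$ of
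\eqref{mass}--\eqref{mom}, with $\rho>0$ and $u=\bar u$ on
$[t_0,\infty)\times\ppp\Omega$, such that
$$
(\rho,u)(t)\ne(\bar\rho,\bar u)(t)\ \mbox{ for }t_0\le t<1,\qquad
(\rho,u)(t)=(\bar\rho,\bar u)(t)\ \mbox{ for }t\ge1 .
$$
\end{theorem}

Here the whole boundary is an outflow boundary, so the velocity is the complete
boundary datum. Every polytropic law is allowed. The proof, in Section
\ref{S5}, solves the equations sideways from Gevrey data, as in Tikhonov's
example for the heat equation \cite{Ti}. The new point is that the density of
the particles which leave before time $1$ can be chosen so that the boundary
condition holds exactly.

\medskip
Finally we consider nonhomogeneous incompressible fluids:
\begin{equation}\label{ins}
\begin{gathered}
\ppp_t\rho+\dd(\rho u)=0,\qquad
\rho(\ppp_tu+u\cdot\nabla u)=\mu\Delta u-\nabla\pi+\rho f\quad\mbox{in }Q,\\
\dd u=0\quad\mbox{in }Q,\qquad u|_\Sigma=0,
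\end{gathered}
\end{equation}
where $\mu>0$ is constant.

\begin{theorem}\label{T5}
Let $q>n\ge2$ and $f\in L^2(0,T;W^{1,\infty}(\Omega))$. Let
$(\rho_i,u_i,\pi_i)$, $i=1,2$, solve \eqref{ins}, with
$0\le\rho_i\in L^\infty(Q)$ and
$$
u_i\in L^2(0,T;W^{2,q}(\Omega))\cap H^1(0,T;L^q(\Omega)),\qquad
\pi_i\in L^2(0,T;W^{1,q}(\Omega)).
$$
If $\rho_1=\rho_2$ and $\rho_1u_1=\rho_2u_2$ at $t=T$, then
$(\rho_1,u_1)=(\rho_2,u_2)$ in $Q$.
\end{theorem}

For smooth $\Omega$ and $n=2,3$, the solutions constructed in \cite{DM} have
this regularity with $q=6$ away from $t=0$. They allow any bounded nonnegative
initial density, such as a patch in vacuum, and they are global for $n=2$. Thus
their solution map is injective. Theorem \ref{T5} is proved in Section
\ref{S6}, and Section \ref{S7} contains auxiliary lemmata.

We do not treat general finite energy weak solutions. We also do not decide for
which nonlinear flows having both inflow and outflow the last term in
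\eqref{data} can be dropped.

\section{Proof of Theorem \ref{T1}}\label{S2}

Since $b\ge1$, we have $T\le1$ and $s\ge1$. Moreover
\begin{equation}\label{weight}
1\le\va'\le e^{1+K},\qquad \va''=(T^{-1}+Kb^2)\va' .
\end{equation}
We first treat sources in $H$. The computation follows the classical one
\cite{LM,AN}, arranged so that $M$ is never inverted.

\begin{proposition}\label{P1}
There are $K,C$, depending only on $L$, such that if $z\in L^2(0,T;V)$,
$jz\in L^\infty(0,T;H)$, $h\in L^2(0,T;H)$ and
$$
(Mz)'+Az-s\va'Mz=j^*h,\qquad jz(0)=0,
$$
then
\begin{equation}\label{P1e}
\int_0^T\big(\|z\|^2+s(1+Tb^2)|jz|^2\big)dt
\le CT\Big(\int_0^T|h|^2dt+s|jz(T)|^2\Big).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Let $z_k$, with $z_k(0)=0$, and $M_k$ be the Galerkin
approximations of Lemma \ref{energy}. Put
$$
|v|_k^2=\langle M_k(t)v,v\rangle,\qquad
E=\langle Az_k,z_k\rangle-s\va'|z_k|_k^2 .
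$$
Testing the Galerkin equation with $z_k'$ gives
\begin{align*}
E'={}&-2|z_k'|_k^2+2(h-G'jz_k,jz_k')+\langle A'z_k,z_k\rangle\\
&-s\va''|z_k|_k^2-s\va'(G'jz_k,jz_k).
\end{align*}
We have $|jv|^2\le L|v|_k^2$, $\|G'\|\le b\le b^2$, $s\va'\ge1$ and
$$
\langle A'z_k,z_k\rangle\le Lb^2\big(E+s\va'|z_k|_k^2\big).
$$
Hence, with $C_1$ depending only on $L$,
$$
E'\le Lb^2E-|z_k'|_k^2+C_1|h|^2
-s\va'\big(T^{-1}+(K-C_1)b^2\big)|z_k|_k^2 .
$$
We fix $K=C_1+1$, multiply by $\exp(-L\int_0^tb^2)\in[e^{-L},1]$, and integrate
from $0$, where $E=0$. This gives
\begin{equation}\label{E1}
E(t)\le C\int_0^T|h|^2dt,\qquad 0\le t\le T .
\end{equation}
Since $-E(T)\le s\va'(T)|z_k(T)|_k^2$, it also gives
\begin{equation}\label{E2}
\int_0^T\big(|z_k'|_k^2+s(T^{-1}+b^2)|z_k|_k^2\big)dt
\le C\Big(\int_0^T|h|^2dt+s|z_k(T)|_k^2\Big).
\end{equation}
As $\|z_k\|^2\le L(E+s\va'|z_k|_k^2)$, we obtain \eqref{P1e} for $z_k$, with
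$|z_k(T)|_k$ on the right.

For fixed $s$, the energy estimate bounds $\sup_t|z_k|_k$ uniformly in $k$. By
\eqref{E1} and \eqref{E2}, $z_k$ is bounded in $L^\infty(0,T;V)$ and $jz_k'$ is
bounded in $L^2(0,T;H)$. Since $j$ is compact, $jz_k\to jz$ in $C([0,T];H)$.
Therefore $\limsup|z_k(T)|_k^2\le L|jz(T)|^2$, and \eqref{P1e} follows by weak
lower semicontinuity. $\blacksquare$

\medskip
Now let $w$ solve \eqref{abs}. By Lemma \ref{energy} there is a solution $y$ of
the damped forward problem
$$
(My)'+Ay+sMy=e^{s\va}F,\qquad jy(0)=jw(0).
$$
The energy identity and Gronwall's inequality yield
\begin{equation}\label{damped}
\sup_t|jy|^2+\int_0^T(\|y\|^2+s|jy|^2)dt\le CD,\quad
D=|jw(0)|^2+\int_0^T\|F\|_{V'}^2e^{2s\va}dt .
\end{equation}
The function $z=e^{s\va}w-y$ satisfies the hypotheses of Proposition \ref{P1}
with $h=e^{s\va}g+s(1+\va')Gjy$. By \eqref{damped},
$$
\int_0^T|h|^2dt+s|jz(T)|^2
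\le C\Big(\int_0^T|g|^2e^{2s\va}dt+sD+s|jw(T)|^2e^{2s\va(T)}\Big).
$$
The contribution of $y$ to the left side of \eqref{carl} is at most
$C(1+sT)D\le2CsTD$. Adding it to \eqref{P1e} proves Theorem \ref{T1}.
$\blacksquare$

\medskip
Estimate \eqref{carl} loses one power of $s$ on $F$, and a time integral taken
from $T$ gains exactly this power. This gives the statement that we use below.

\begin{proposition}\label{P2}
Assume Condition \ref{C}, with no smallness of $b$. Let $w$ solve \eqref{abs},
with $\sup_t|jw|\le N$ and $|jw(T)|\le\ep\le N$. Put
$d(t)=\ep+\int_t^T\|w\|$ and assume that, for almost every $t$,
\begin{equation}\label{memory}
\|F\|_{V'}\le bd+L|jw|,\qquad |g|\le bd+L\|w\|+b|jw| .
\end{equation}
Then for each $t_0\in(0,T)$ there are $C>0$ and $\gamma\in(0,1)$, depending
only on $L,b,N,T,t_0$, such that
$$
\sup_{[t_0,T]}|jw|+\|w\|_{L^2(t_0,T;V)}\le C\ep^\gamma .
$$
In particular, $w=0$ if $\ep=0$.
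\end{proposition}

\noindent{\bf Proof.} Choose $T_0\le t_0$ so that $\int b^2\le1$ on every
interval of length $T_0$. We apply Theorem \ref{T1} on $I=[T-T_0,T]$, with
$\va(T-T_0)=0$. Since $\va'\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{volterra}
s\,e^{2s\va(t)}\Big(\int_t^T\|w\|\Big)^2\le\frac12\int_I\|w\|^2e^{2s\va},
\qquad t\in I .
\end{equation}
By \eqref{memory} and \eqref{volterra}, the right side of \eqref{carl} is at
most
$$
C_2T_0\int_I\big(\|w\|^2+s|jw|^2+b^2|jw|^2\big)e^{2s\va}dt
+C_2s\big(N^2+\ep^2e^{2s\va(T)}\big),
$$
where $C_2$ depends only on $L$. We require also $C_2T_0\le1/2$. Then the
integral is absorbed for $s\ge1/T_0$. On $I_1=[T-T_0/2,T]$ we have
$\va\ge T_0/2$, so
$$
\int_{I_1}\|w\|^2dt\le Cs\,e^{-sT_0}\big(N^2+\ep^2e^{2s\va(T)}\big).
$$
Take $s=T_0^{-1}+\log(N/\ep)/\va(T)$, or let $s\to\infty$ if $\ep=0$. We get
$\|w\|_{L^2(I_1;V)}\le C\ep^{2\gamma_1}$ for some $\gamma_1\in(0,1/2)$.

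By \eqref{abs} and \eqref{memory}, $(Mw)'$ is bounded in $L^2(I_1;V')$. The
energy identity, integrated from $T$, then gives
$\sup_{I_1}|jw|\le C\ep^{\gamma_1}$. Thus the hypotheses hold on $[0,T-T_0/2]$
with $C\ep^{\gamma_1}$ in place of $\ep$ and a larger $N$. Since $T_0$ does not
depend on $N$, finitely many steps reach $t_0$. $\blacksquare$

\section{Proof of Theorem \ref{T2}}\label{S3}

Let $\rho_*$ be the common density at time $T$. Let $X_i$ be the flow of $u_i$
with $X_i(T,y)=y$, and set
\begin{equation}\label{lag}
v_i=\ppp_tX_i=u_i\circ X_i,\qquad \Phi_i=\nabla X_i,\qquad w=v_1-v_2 .
\end{equation}
For a matrix $\Phi$ with $J=\det\Phi>0$, define
$$
\mathbb A(y,\Phi)\Xi=J\,S(\Xi\Phi^{-1})\,\Phi^{-T},\qquad
\Pi(y,\Phi)=J\,p\,\Phi^{-T},
$$
where $\mu,\lambda,p$ are evaluated at $\rho_*(y)/J$. By Lemma \ref{material},
$\rho_i\circ X_i=\rho_*/\det\Phi_i$ and
\begin{equation}\label{KV}
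\ppp_t(\rho_*v_i)=\dd\big(\mathbb A(y,\Phi_i)\nabla v_i-\Pi(y,\Phi_i)\big)
+\rho_*f(t,X_i)
\end{equation}
in $L^2(0,T;H^{-1}(\Omega))$. This is a Kelvin--Voigt system for $X_i$. The
matrices $\Phi_i$ stay in a compact subset of $\{\det\Phi>0\}$. On this set
$\mathbb A$ and $\Pi$ are bounded and Lipschitz in $\Phi$, uniformly in $y$.

We take $V=H^1_0(\Omega)$, $H=L^2(\Omega)$, $jv=\sqrt{\rho_*}\,v$, $G=I$ and
$$
\langle A(t)v,\zeta\rangle
=\int_\Omega\mathbb A(y,\Phi_1(t,y))\nabla v:\nabla\zeta\,dy .
$$
In the variable $x=X_1(t,y)$ this is the symmetric form
$\int S(\nabla\tilde v):\nabla\tilde\zeta\,dx$, where
$\tilde v=v\circ X_1^{-1}$. It is uniformly coercive. For $n=1$ this is clear.
For $n\ge2$, let $e_0$ be the trace-free symmetric part of $\nabla\tilde v$.
Then \eqref{visc} and integration by parts give
\begin{equation}\label{korn}
S(\nabla\tilde v):\nabla\tilde v\ge2\mu|e_0|^2,\qquad
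2\int_\Omega|e_0|^2
=\int_\Omega\Big(|\nabla\tilde v|^2+\Big(1-\frac2n\Big)(\dd\tilde v)^2\Big).
\end{equation}
Since $\ppp_t\Phi_1=\nabla v_1$, we also have
$$
\|A(t_2)-A(t_1)\|\le C\int_{t_1}^{t_2}\|\nabla u_1\|_{L^\infty}dt .
$$
No regularity of $\rho_*$ is used here.

Subtracting the equations \eqref{KV}, we find $(Mw)'+Aw=F$ with
\begin{align*}
F={}&\dd\big[(\mathbb A(y,\Phi_1)-\mathbb A(y,\Phi_2))\nabla v_2
-\Pi(y,\Phi_1)+\Pi(y,\Phi_2)\big]\\
&+\rho_*\big(f(t,X_1)-f(t,X_2)\big).
\end{align*}
Put
$$
b=C\big(1+\|\nabla u_1\|_{L^\infty}^{1/2}+\|\nabla u_2\|_{L^\infty}
+\|f\|_{W^{1,\infty}}\big)\in L^2(0,T)
$$
with $C$ large. Then Condition \ref{C} holds. Because
$X_1-X_2=-\int_t^Tw$, we have
$$
\|F(t)\|_{V'}\le b(t)\int_t^T\|w\| .
$$
The equality of the momenta gives $j^*(jw(T))=0$. As $jw(T)$ lies in the
closure of $jV$, this means $jw(T)=0$. Proposition \ref{P2} with $\ep=0$ yields
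$w=0$. Hence $X_1=X_2$, and so $u_1=u_2$ and $\rho_1=\rho_2$. $\blacksquare$

\section{Proof of Theorem \ref{T3}}\label{S4}

Here we keep the Eulerian variables. Set $r=\rho_1-\rho_2$, $v=u_1-u_2$,
$\vartheta=\theta_1-\theta_2$ and $w=(v,\vartheta)$. Let $V=H_0^1(\Omega)$ and
$H=L^2(\Omega)$, with values in $\R^{n+1}$, and let $j$ be the inclusion. By
\eqref{mass},
$$
\ppp_tr+u_1\cdot\nabla r=-r\dd u_1-\rho_2\dd v-v\cdot\nabla\rho_2 .
$$
Multiplying by $-2r$ and integrating over $\Omega$, we obtain
$$
-\frac d{dt}\|r\|_{L^2}^2\le\int_{\ppp\Omega}(u_1\cdot\nu)_+r^2dS
+C\|r\|_{L^2}^2+C\|r\|_{L^2}\|w\| .
$$
Gronwall's inequality, applied backward from $T$, gives
\begin{equation}\label{dens}
\|r(t)\|_{L^2}\le C\Big(\ep+\int_t^T\|w\|\Big).
\end{equation}
A subscript $i$ on a coefficient means evaluation at $(\rho_i,\theta_i)$.
Subtracting the equations, we find
\begin{align*}
\ppp_t(\rho_1v)-\dd S_1(\nabla v)
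&=\dd\big[(S_1-S_2)(\nabla u_2)-(p_1-p_2)I\big]+g_1,\\
\ppp_t(\rho_1c_1\vartheta)-\dd(\kappa_1\nabla\vartheta)
&=\dd\big[(\kappa_1-\kappa_2)\nabla\theta_2\big]+g_2 .
\end{align*}
The solutions are Lipschitz, so pointwise
$|g_1|+|g_2|\le C(|r|+|w|+|\nabla w|)$, and both square brackets are bounded by
$C(|r|+|\vartheta|)$.

This system has the form \eqref{abs} with
$G=\operatorname{diag}(\rho_1I,\rho_1c_1)$. By \eqref{korn} and the Lipschitz
continuity of the coefficients in $t$, Condition \ref{C} holds with a constant
$b$. By \eqref{dens}, so does \eqref{memory}. Proposition \ref{P2} estimates
$w$, and then \eqref{dens} estimates $r$. In the barotropic case we omit
$\vartheta$. $\blacksquare$

\section{Proof of Theorem \ref{T4}}\label{S5}

{\bf Step 1. Radial flows.} Put $\eta=2\mu+\lambda$ and $P(J)=p(1/J)$, so that
$P'(1)\ne0$. We look for a flow $X(t,y)=Y(t,r)y$, where $r=|y|$, with Jacobian
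$J=Y^{n-1}\ppp_r(rY)$. Define
$$
\rho\circ X=1/J,\qquad u\circ X=\ppp_tX .
$$
Then \eqref{mass} holds and $(\dd u)\circ X=J_t/J$. A radial field is curl
free, so $\dd S(\nabla u)=\eta\nabla\dd u$. Let
$\sigma=(\eta\dd u-p)\circ X$. Equation \eqref{mom} becomes
$\sigma_r=rY^{1-n}Y_{tt}$. Thus it suffices to solve
\begin{gather}
Z=\int_0^rJ(t,\xi)\,\xi^{n-1}d\xi,\qquad (rY)^n=nZ,\label{R1}\\
\sigma=\sigma_0(t)+\int_0^r\xi\,(Y^{1-n}Y_{tt})(t,\xi)\,d\xi,\label{R2}\\
\eta J_t=J\,(\sigma+P(J)),\qquad J(1,r)=m(r).\label{R3}
\end{gather}
The functions $\sigma_0$ and $m$ are free. The solution $(\bar\rho,\bar u)$
corresponds to
$$
m=1,\quad \bar Y=t,\quad \bar J=t^n,\quad \bar Z=t^nr^n/n,\quad
\bar\sigma=\eta n/t-P(t^n).
$$

\medskip\noindent
{\bf Step 2. The sideways problem.} We work on $I=[1-a,1+a]$, in the Gevrey
algebras $(\mathcal G_\alpha,\|\cdot\|_\alpha)$ of Lemma \ref{gevrey}. As in
Ovsyannikov's method \cite{O}, the index $\alpha$ will decrease with $r$.

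\begin{proposition}\label{P3}
There exist $a,\ell,\delta_0>0$ with the following property. Let
$\|\sigma_0-\bar\sigma\|_a\le\delta_0$, and let $m\in C[0,2\ell]$ satisfy
$|m-1|\le\delta_0$. Then \eqref{R1}--\eqref{R3} has a positive solution
$J\in C([0,2\ell];C^\infty(I))$ such that:
\begin{enumerate}
\item for every $k$, the map $m\mapsto J$ is bounded and Lipschitz from the
uniform norm to $C([0,2\ell];C^k(I))$;
\item the restriction of $J$ to $r\le\ell$ depends only on $\sigma_0$ and
$m|_{[0,\ell]}$;
\item if $m=1$ on $[0,\ell]$ and $\sigma_0=\bar\sigma$ for $t\ge1$, then
$J=\bar J$ for $t\ge1$, $r\le\ell$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Put $\alpha(r)=a(1-r/(4\ell))$. Consider the Banach
algebra of functions $h\in C([0,2\ell];C^\infty(I))$ with
$$
\|h\|_*=\sup_{0\le r\le2\ell}\|h(\cdot,r)\|_{\alpha(r)}<\infty .
$$
The average $\mathcal Ah(r)=nr^{-n}\int_0^rh(\xi)\xi^{n-1}d\xi$ satisfies
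$\|\mathcal Ah\|_*\le\|h\|_*$, because $\alpha$ decreases. We take $h=J_t/J$ as
the unknown, so that
$$
J=m\exp\Big(\int_1^th\Big),\qquad Y^n=U:=\mathcal AJ .
$$
The system is then equivalent to
\begin{equation}\label{fix}
\eta h=\sigma_0+P(J)+\int_0^r\xi\Big(\frac{U^{\frac2n-2}}{n}\,
\mathcal A\ppp_t(hJ)+\frac{1-n}{n^2}\,U^{\frac2n-3}
\big(\mathcal A(hJ)\big)^2\Big)d\xi .
\end{equation}
Let $\bar h=n/t$, $\|h-\bar h\|_*\le1$ and $|m-1|\le a$. By Lemma \ref{gevrey},
for small $a$ we have $\|J-1\|_*+\|U-1\|_*\le Ca$, and $h\mapsto J$ has
Lipschitz constant $Ca$. Here $C$ is independent of $a$ and $\ell$. The
function $P$ and the powers of $U$ are given by convergent power series at $1$.
We fix $a$ so that $h\mapsto P(J)$ has Lipschitz constant at most $\eta/4$.

The only derivative in \eqref{fix} is integrated twice in $r$. For any $\psi$,
Lemma \ref{gevrey} gives
\begin{align*}
\int_0^r\xi\,\|\mathcal A\ppp_t\psi(\xi)\|_{\alpha(r)}d\xi
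&\le n\int_0^r(r-\xi)\|\ppp_t\psi(\xi)\|_{\alpha(r)}d\xi\\
&\le C_a\ell^{3/2}\|\psi\|_*\int_0^r(r-\xi)^{-1/2}d\xi
\le C_a\ell^2\|\psi\|_* .
\end{align*}
So the integral in \eqref{fix} has Lipschitz constant $C_a\ell^2$ in $h$. We
fix $\ell$ so that this is at most $\eta/4$.

The right side of \eqref{fix} is also Lipschitz in $(\sigma_0,m)$, and $\bar h$
solves \eqref{fix} for $(\bar\sigma,1)$. For small $\delta_0$ we therefore have
a contraction of the ball $\|h-\bar h\|_*\le1$ into itself. Its fixed point is
Lipschitz in $m$, which gives (1). Properties (2) and (3) hold for every Picard
iterate starting from $\bar h$, and hence for the limit. $\blacksquare$

\medskip
We now fix
\begin{equation}\label{flat}
\sigma_0=\bar\sigma+\ep_0\,e^{-(1-t)^{-3}}\ \mbox{ for }t<1,\qquad
\sigma_0=\bar\sigma\ \mbox{ for }t\ge1 .
\end{equation}
The added function is Gevrey of order $4/3$, so it belongs to $\mathcal G_a$.
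We take $\ep_0>0$ so small that Proposition \ref{P3} applies. We also fix $m=1$
on $[0,\ell]$. Then the solution is determined for $r\le\ell$, and there it
agrees with the expanding solution for $t\ge1$.

\medskip\noindent
{\bf Step 3. The boundary condition.} It remains to choose $m(r)$ for $r>\ell$.
The particle with label $r$ crosses the sphere $|x|=\ell$ at the time $t_*(r)$
defined by
$$
Z(t_*(r),r)=\ell^n/n,\qquad t_*(\ell)=1 .
$$
Since $Z_t(1,\ell)=\ell^n>0$, this function is defined for $r$ near $\ell$, and
$dt_*/dr=-r^{n-1}J/Z_t<0$. The condition $u=x/t$ on the sphere means that
$tZ_t-nZ=0$ at $(t_*(r),r)$. This holds for $r=\ell$. Along the curve
$t=t_*(r)$ we compute
$$
\frac d{dr}(tZ_t-nZ)=r^{n-1}J\Big(\frac{tJ_t}J-1-\frac{tZ_{tt}}{Z_t}\Big).
$$
By \eqref{R3}, the boundary condition therefore follows from
\begin{equation}\label{exit}
J=P^{-1}\Big(\frac\eta t+\eta\frac{Z_{tt}}{Z_t}-\sigma\Big)
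\quad\mbox{at }(t_*(r),r),
\end{equation}
where $P$ is inverted near $1$. The expanding solution satisfies \eqref{exit}.

We write \eqref{exit} as a Volterra equation for $m$. Let
$(\tilde\sigma,\tilde Z)$ be close to $(\sigma(\cdot,\ell),Z(\cdot,\ell))$ in
$C^1(I)\times C^3(I)$. Let $\tilde t$ be the root of $\tilde Z=\ell^n/n$ near
$1$. Solve $\eta\tilde J'=\tilde J(\tilde\sigma+P(\tilde J))$ with
$\tilde J(\tilde t)$ given by the right side of \eqref{exit}, and put
$\Psi(\tilde\sigma,\tilde Z)=\tilde J(1)$. The map $\Psi$ is Lipschitz on a
small neighborhood, and $\Psi(\sigma(\cdot,\ell),Z(\cdot,\ell))=1$. By
uniqueness for \eqref{R3}, condition \eqref{exit} follows from
\begin{equation}\label{meq}
m(r)=\Psi\big(\sigma(\cdot,r),Z(\cdot,r)\big),\qquad \ell\le r\le\ell+\delta .
\end{equation}

Consider the continuous functions $m$ with $|m-1|\le\delta_0$ which equal $1$
on $[0,\ell]$ and are constant on $[\ell+\delta,2\ell]$. By Proposition
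\ref{P3}, the value of $(\sigma,Z)$ at $r=\ell$ is independent of such $m$.
Moreover
\begin{equation}\label{rder}
\sigma_r=rY^{1-n}Y_{tt},\qquad Z_r=r^{n-1}J
\end{equation}
are bounded in $C^3(I)$ and Lipschitz in $m$. Hence the right side of
\eqref{meq} differs from $1$ by at most $C\delta$, and has Lipschitz constant
$C\delta$ in $m$. For small $\delta>0$, the contraction principle solves
\eqref{meq}.

\medskip\noindent
{\bf Step 4. Smoothness.} In this step $C^k$ refers to the radial variable,
with values in $C^\infty(I)$. Suppose that $J$ is $C^k$ on
$[\ell,\ell+\delta]$. By \eqref{rder}, $\sigma$ and $Z$ are $C^{k+1}$. So are
$t_*$ and the right side of \eqref{exit}. The differential equation in
\eqref{R3}, with the datum \eqref{exit}, shows that $J$ is $C^{k+1}$. Thus $J$
is smooth on $I\times[\ell,\ell+\delta]$.

Next we claim that, for all $k\ge0$,
\begin{equation}\label{jets}
\ppp_r^k(J-\bar J)(t,\ell+0)=0\qquad\mbox{for }t\ge1 .
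\end{equation}
This is true for $k=0$. Assume it for all orders less than $k$. By
\eqref{rder}, the $r$-derivatives of $\sigma-\bar\sigma$ and $Z-\bar Z$ up to
order $k$ vanish at $r=\ell+0$, $t\ge1$. So do all their $t$-derivatives. Hence
$t_*(r)$ and the right side of \eqref{exit} have the same derivatives up to
order $k$ at $r=\ell$ as for the expanding solution. Differentiating
\eqref{exit} $k$ times in $r$ gives \eqref{jets} at $t=1$. Differentiating the
equation in \eqref{R3} $k$ times shows that the left side of \eqref{jets}
solves a homogeneous linear differential equation for $t\ge1$. The claim
follows.

By \eqref{jets}, $m=J(1,\cdot)$ is smooth on $[0,\ell+\delta]$. It is constant
near $0$, so it is a smooth function of $\omega=r^2$. In this variable
$$
Y^n=n\int_0^1J(t,\omega\xi^2)\xi^{n-1}d\xi,\qquad
\ppp_\omega\sigma=\tfrac12Y^{1-n}Y_{tt} .
$$
If $J$ is $C^k$ in $\omega$, then $\sigma$ is $C^{k+1}$, and by \eqref{R3} so
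is $J$. Thus $X$ is smooth on $I\times\{|y|\le\ell+\delta\}$, including at
$y=0$. Since $Y,J>0$, each $X(t,\cdot)$ is a diffeomorphism onto a closed ball.

\medskip\noindent
{\bf Step 5. End of the proof.} Let $t_0=t_*(\ell+\delta)<1$. For
$t\in[t_0,1+a]$ the image of $X(t,\cdot)$ contains $\overline\Omega$. So
$(\rho,u)$ is a smooth solution on $[t_0,1+a]\times\overline\Omega$. By Step 3,
$u=\bar u$ on $\ppp\Omega$ for $t\le1$. For $t\ge1$, the ball $\Omega$ is
filled by the labels $r<\ell/t$, where the solution is $(\bar\rho,\bar u)$. We
extend it by $(\bar\rho,\bar u)$ for $t>1+a$. Finally,
$$
(\eta\dd u-p(\rho))(t,0)=\sigma_0(t),
$$
which differs from $\bar\sigma(t)$ for every $t<1$ by \eqref{flat}.
$\blacksquare$

\section{Proof of Theorem \ref{T5}}\label{S6}

We use the notation \eqref{lag}, and $\mathbb A$ is as in Section \ref{S3} with
$\lambda=0$. Now $\det\Phi_i=1$. The assumptions imply
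$u_i\in C([0,T];B^1_{q,2}(\Omega))\subset L^\infty(Q)$. By the chain rule and
Gronwall's inequality, $v_i$ and $\tilde\pi_i=\pi_i\circ X_i$ lie in the same
spaces as $u_i$ and $\pi_i$, and $\Phi_i^{\pm1}\in H^1(0,T;W^{1,q}(\Omega))$.
Functions in $W^{1,q}$ are multipliers of $H^1_0$. For $\zeta\in H^1_0(\Omega)$
we have
\begin{equation}\label{weakins}
\int_\Omega\Big(\rho_*\ppp_tv_i\cdot\zeta
+\mathbb A(\Phi_i)\nabla v_i:\nabla\zeta
+\nabla\tilde\pi_i\cdot\Phi_i^{-1}\zeta-\rho_*f(t,X_i)\cdot\zeta\Big)dy=0 .
\end{equation}
The Piola identity gives
$\dd(\Phi_i^{-1}\zeta)=\operatorname{tr}(\nabla\zeta\,\Phi_i^{-1})$. In
particular $\dd(\Phi_i^{-1}v_i)=0$.

We first correct the divergence, as is done for forward uniqueness in
\cite{DM}. With $\mathcal B$ from Lemma \ref{bog}, set
$$
R=(\Phi_2^{-1}-\Phi_1^{-1})v_2,\qquad z=\mathcal B\dd R,\qquad
W=\Phi_1^{-1}w-z .
$$
Then
$$
\dd(\Phi_1^{-1}w)=\dd R
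=\operatorname{tr}\big(\nabla v_2(\Phi_2^{-1}-\Phi_1^{-1})\big).
$$
Hence $W$ takes values in $V=\{\psi\in H_0^1(\Omega):\dd\psi=0\}$.

Let $e(t)=\|(X_1-X_2)(t)\|_{H^1}$, and let $\beta$ denote various functions in
$L^2(0,T)$. Lemma \ref{bog} gives
\begin{equation}\label{corr}
\|z\|_{L^2}\le Ce,\qquad \|z\|_{H^1}\le\beta e,\qquad
\|w\|_{H^1}\le C\|W\|+\beta e .
\end{equation}
Since $e(t)\le\int_t^T\|w\|_{H^1}$, Gronwall's inequality yields
\begin{equation}\label{eW}
e(t)\le C\int_t^T\|W\| .
\end{equation}
In $\ppp_tR$, the derivative falls either on $\Phi_2^{-1}-\Phi_1^{-1}$ or on
$v_2$. Using $\ppp_t\Phi_i^{-1}=-\Phi_i^{-1}\nabla v_i\,\Phi_i^{-1}$, we obtain
$\ppp_tz=z_1+z_2$ with
\begin{equation}\label{zt}
\|z_1\|_{L^2}\le C\|W\|+\beta e,\qquad \|z_2\|_{L^{q_1}}\le\beta e,\qquad
\frac1{q_1}=\frac12+\frac1q .
\end{equation}
Since $q>n\ge2$, we have $q_1>1$ and $L^{q_1}\subset H^{-1}$.

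Take $H=L^2(\Omega)$, $j\psi=\sqrt{\rho_*}\,\psi$, $G=\Phi_1^T\Phi_1$ and
$$
\langle AW,\psi\rangle
=\int_\Omega\mathbb A(\Phi_1)\nabla(\Phi_1W):\nabla(\Phi_1\psi)\,dy .
$$
Condition \ref{C} holds by \eqref{korn} and the regularity of $\Phi_1^{\pm1}$.
We subtract the identities \eqref{weakins} with $\zeta=\Phi_1\psi$,
$\psi\in V$. The term with $\tilde\pi_1$ vanishes, and
$\int\nabla\tilde\pi_2\cdot\psi=0$. We obtain $(MW)'+AW=F+j^*g$, where
$$
g=\sqrt{\rho_*}\,\Big((\nabla v_1)^T\Phi_1W
-\Phi_1^T\big((\nabla v_1)z+\Phi_1z_1-f(t,X_1)+f(t,X_2)\big)\Big)
$$
and
\begin{align*}
\langle F,\psi\rangle={}&-\int_\Omega\Big(\mathbb A(\Phi_1)\nabla(\Phi_1z)
+(\mathbb A(\Phi_1)-\mathbb A(\Phi_2))\nabla v_2\Big):\nabla(\Phi_1\psi)\,dy\\
&+\int_\Omega\Big(\nabla\tilde\pi_2\cdot(\Phi_2^{-1}\Phi_1-I)\psi
-\rho_*\Phi_1z_2\cdot\Phi_1\psi\Big)dy .
\end{align*}
By \eqref{corr}, \eqref{zt} and H\"older's inequality,
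$$
\|F\|_{V'}\le\beta e,\qquad |g|\le\beta e+C\|W\|+\beta|jW| .
$$
In view of \eqref{eW}, this is \eqref{memory} with $\ep=0$. Also $jW(T)=0$,
because $R(T)=0$ and the momenta agree. Proposition \ref{P2} gives $W=0$. By
\eqref{eW}, $X_1=X_2$, and the theorem follows. $\blacksquare$

\section{Appendix}\label{S7}

The lemmata of this section are standard. For the first, compare Showalter
\cite[Chapter III]{S}. Let $V_k\subset V$ be increasing finite-dimensional
subspaces with dense union, and put
$\langle M_kv,\psi\rangle=\langle Mv,\psi\rangle+k^{-1}(v,\psi)_V$.

\begin{lemma}\label{energy}
Assume Condition \ref{C}.
\begin{enumerate}
\item If $w\in L^2(0,T;V)$, $jw\in L^\infty(0,T;H)$ and
$(Mw)'\in L^2(0,T;V')$, then $jw\in C([0,T];H)$ and
$$
(Gjw,jw)'=2\langle(Mw)',w\rangle-(G'jw,jw).
$$
\item Let $\chi\in L^\infty(0,T)$, $F\in L^2(0,T;V')$ and
$y_0\in\overline{jV}$. The problem $(Mz)'+Az+\chi Mz=F$, $jz(0)=y_0$ has a
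unique solution in this class. It is the weak limit in $L^2(0,T;V)$ of
solutions $z_k\in H^1(0,T;V_k)$ of
$$
\langle(M_kz_k)'+Az_k+\chi M_kz_k-F,\psi\rangle=0\qquad(\psi\in V_k),
$$
and $\langle M_kz_k,z_k\rangle$ is bounded uniformly in $k$ and $t$. If
$y_0=0$, one may take $z_k(0)=0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (1) Let a subscript $\delta$ denote mollification in $t$,
one-sided near the endpoints, and put $y=jw$. Then
$$
(Mw_\delta)'-((Mw)')_\delta=j^*\big(Gy_\delta-(Gy)_\delta\big)' .
$$
The derivative on the right tends to zero in $H$ for almost every $t$, by
Lebesgue's differentiation theorem. It is bounded by $C\|y\|_{L^\infty}$ times
the maximal function of $b$. Hence $(Mw_\delta)'\to(Mw)'$ in $L^2$. The
identity holds for $w_\delta$ and for differences of such functions. So
$jw_\delta$ converges uniformly, and the identity passes to the limit.

(2) Choose $z_k(0)\in V_k$ with $jz_k(0)\to y_0$ and
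$k^{-1}\|z_k(0)\|^2\to0$. Testing with $z_k$ and using Gronwall's inequality
gives the uniform bounds. Every weak limit solves the problem. Uniqueness
follows from (1) and Gronwall's inequality. $\blacksquare$

\begin{lemma}\label{material}
Let $(\rho,u)$ satisfy \eqref{mass}, \eqref{class},
$u\in L^1(0,T;W^{1,\infty}(\Omega))$ and
$$
\ppp_t(\rho u)+\dd(\rho u\otimes u)=\dd\mathbb T+\rho f,\qquad
\mathbb T,f\in L^2(Q).
$$
Let $X$ be the flow of $u$ with $X(T,y)=y$. Put $v=u\circ X$, $\Phi=\nabla X$,
$J=\det\Phi$ and $\rho_*=\rho(T)$. Then the maps $X(t,\cdot):\Omega\to\Omega$
are uniformly bi-Lipschitz bijections, $J>0$, and
$$
\rho\circ X=\rho_*/J,\qquad
\ppp_t(\rho_*v)=\dd\big(J(\mathbb T\circ X)\Phi^{-T}\big)+\rho_*f\circ X .
$$
Moreover $(\rho_*v)(T)=(\rho u)(T)$.
\end{lemma}

\noindent{\bf Proof.} Extend $u$ by zero. The statements on $X$ follow from the
Cauchy--Lipschitz theorem. For $\chi\in C_0^\infty(0,T)$ and
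$\zeta\in C_0^\infty(\Omega)$, put $\psi=\chi(t)\,\zeta\circ X^{-1}$. This
function has compact support in $Q$, $\nabla\psi\in L^\infty(Q)$,
$\ppp_t\psi\in L^2(Q)$, and
$$
\ppp_t\psi+u\cdot\nabla\psi=\chi'\,\zeta\circ X^{-1}.
$$
By mollification it is an admissible test function in both equations. After
the change of variables $x=X(t,y)$, we obtain $\ppp_t(J\rho\circ X)=0$ and the
momentum equation. The values at $T$ follow from weak continuity, since
$\zeta\circ X^{-1}\to\zeta$ uniformly as $t\to T$. $\blacksquare$

\begin{lemma}[Bogovski\u\i's operator; see \cite{GHH}]\label{bog}
Let $n\ge2$. There is a bounded linear operator $\mathcal B$ from the functions
of mean zero in $L^2(\Omega)$ to $H^1_0(\Omega)$ with $\dd\mathcal Bh=h$. For
$1<q_1\le2$ and $R\in H_0^1(\Omega)$,
$$
\|\mathcal B\dd R\|_{L^{q_1}}\le C\|R\|_{L^{q_1}} .
$$
In particular, $\mathcal B\dd$ extends to a bounded operator on
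$L^{q_1}(\Omega)$.
\end{lemma}

\begin{lemma}\label{gevrey}
Let $I=[1-a,1+a]$ and $a/2\le\alpha\le a<1$. The space $\mathcal G_\alpha$ of
functions $\psi\in C^\infty(I)$ with
$$
\|\psi\|_\alpha=\sum_{k\ge0}\frac{\alpha^k}{(k!)^{3/2}}
\|\psi^{(k)}\|_{L^\infty(I)}<\infty
$$
is a Banach algebra. Moreover, for $\alpha<\alpha_1\le a$,
$$
\Big\|\int_1^t\psi\Big\|_\alpha\le2a\|\psi\|_\alpha,\qquad
\|\psi'\|_\alpha\le C_a(\alpha_1-\alpha)^{-3/2}\|\psi\|_{\alpha_1} .
$$
\end{lemma}

\noindent{\bf Proof.} The algebra property follows from the Leibniz formula and
$\binom ki\le\binom ki^{3/2}$. The first inequality follows by shifting the
index, and holds also for $\alpha=a$. The second follows from
$$
\sup_{k\ge0}\,(k+1)^{3/2}(\alpha/\alpha_1)^k\le C(1-\alpha/\alpha_1)^{-3/2}.
\quad\blacksquare
$$

\end{document}
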